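\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}_{\mathrm f}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\MK}{\mathrm{K}^{\mathrm M}}
\newcommand{\XM}{X^{\mathrm M}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\piet}{\pi_1^{\textup{\'et}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
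\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\TW}{TW}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[Compact realisations of Galois groups and Milnor K-theory]{Compact realisations of absolute Galois groups and of Milnor K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kucharczyk and Scholze realised the absolute Galois group of a field $F\supseteq\Q(\zeta_\infty)$ as the \'etale fundamental group of an aspherical compact Hausdorff space. We show that such a space exists, functorially, for exactly those fields which are not formally real.

We then answer their question whether the space can be modified so that its integral cohomology ring is Milnor K-theory modulo torsion. If $F$ contains $\Qbar$, this can be done with a functorial compact Hausdorff space. For $F=\Q(\zeta_\infty)(t)$ it cannot be done with any topological space; the obstruction is a value of the $\ell$-adic dilogarithm.
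\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent This paper asks how much of the arithmetic of a field can be carried by a compact Hausdorff space. Call a connected compact Hausdorff space $X$ \emph{aspherical} if its universal profinite covering has no higher cohomology with finite coefficients. The cohomology of $X$ with finite local coefficients is then that of $\piet(X)$. Our starting point is the following result.

\begin{Theorem}[Kucharczyk--Scholze, {\cite[Theorems 1.5, 1.8 and 7.6]{KS}}]\label{thm:KS}
To every field $F\supseteq\Q(\zeta_\infty)$ one can functorially attach an aspherical compact Hausdorff space $X_F$ with $\piet(X_F)\cong\Gal(\Fbar/F)$. Its integral cohomology is torsion-free, and $\Hh^1(X_F,\Z)\cong F^\times/\mu_\infty$.
\end{Theorem}

Here $X_{\Fbar}$ is the space of characters $\Fbar^\times\to\mathbb S^1$ extending the inclusion of $\mu_\infty$, and $X_F$ is its Galois quotient. Our first result replaces the hypotheses on the characteristic and on roots of unity by the optimal one.

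\begin{Theorem}[Section \ref{sec:nonreal}]\label{thm:A}
A field $F$ admits an aspherical compact Hausdorff space whose \'etale fundamental group is the absolute Galois group of $F$ if and only if $F$ is not formally real. The space can be chosen functorially in $F$.
\end{Theorem}

The `only if' part is \cite[Proposition 7.10]{KS}. For fields lacking roots of unity, the variant in \cite[Theorem 1.11]{KS} assumes that the Galois group is pro-$\ell$, and the fundamental group it produces is the Galois group of $F(\zeta_{\ell^\infty})$.

\subsubsection*{\textbf{\textup{Milnor K-theory.}}}
The Steinberg relation fails in $\Hh^2(X_F,\Z)$, and \cite[Question 1.10]{KS} asks for a space over $X_F$ which repairs this. Write $\MK_*(F)_\tf$ for Milnor K-theory modulo torsion.

\begin{Definition}
A \emph{Milnor model} for $F\supseteq\Q(\zeta_\infty)$ is a topological space $X$ with a map $X\to X_F$ such that $F^\times\to\Hh^1(X_F,\Z)\to\Hh^1(X,\Z)$ extends to an isomorphism of graded rings $\MK_*(F)_\tf\cong\Hh^*(X,\Z)$.
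\end{Definition}

The question is printed in terms of the individual cohomology groups. We understand it as a question about rings, as does the discussion surrounding it and its restatement in \cite[Introduction]{Den}. For fields over $\Qbar$ we obtain a Milnor model while keeping every property in Theorem \ref{thm:KS}.

\begin{Theorem}[Section \ref{sec:milnor}]\label{thm:B}
Every field extension $F$ of $\Qbar$ has a Milnor model $\XM_F\to X_F$, functorial in $F$, which is an aspherical compact Hausdorff space with $\piet(\XM_F)\cong\Gal(\Fbar/F)$. The same holds for algebraic extensions of $\Q(\zeta_\infty)$.
\end{Theorem}

In particular this settles the case of algebraically closed fields, from which the general case was expected in \cite{KS} to follow by descent. It does not.

\begin{Theorem}[Section \ref{sec:dilog}]\label{thm:C}
A finitely generated transcendental extension of $\Q(\zeta_\infty)$ has no Milnor model, compact or not.
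\end{Theorem}

\begin{Corollary}
A finitely generated extension of $\Q(\zeta_\infty)$ has a Milnor model if and only if it is algebraic.
\end{Corollary}

We do not determine which of the remaining fields have Milnor models. Our spaces are also much less explicit than $X_F$, and we know no description of them by Witt vectors. The Witt vector construction has been extended to schemes by Deninger \cite{Den}, and its proalgebraic fundamental group is studied in \cite{DW}; as pointed out in \cite{Den}, the failure of the Steinberg relation persists in that extension.

\subsubsection*{\textbf{\textup{Methods.}}}
If $\MK_*(\Fbar)\otimes\Q$ were known to be Koszul, it would be the cohomology of a canonical limit of nilmanifolds. We avoid this question by showing that a differential graded algebra whose elements of positive degree are nilpotent is, functorially, the ring of invariants of a profinite group acting on a rational $K(\pi,1)$ (Proposition \ref{prop:cover}). This is an algebraic relative of the theorems of Kan--Thurston \cite{KT} and Leary--Nucinkis \cite{LN}. Its proof combines a Galois closure in the style of \cite{BS,BR} with the criterion for Koszulness by the vanishing of $\operatorname{Tor}(\mathfrak m^2,k)\to\operatorname{Tor}(\mathfrak m,k)$, which goes back to Roos, cf.\ \cite{Sega}. The Galois action is then introduced through an arithmetic square. The gluing map comes from a rational splitting of the weight filtration, an idea we take from Cirici--Horel \cite{CH}.

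Theorem \ref{thm:C} rests on three triple Massey products. The cochains involved are the $\ell$-adic polylogarithms of Soul\'e and Deligne \cite{Del89}, in the explicit form of \cite{NW}. For related uses of Massey products in Galois cohomology see \cite{Wic,MS}.

Section \ref{sec:prelim} collects facts about compact spaces, and Section \ref{sec:nonreal} proves Theorem \ref{thm:A}. Section \ref{sec:nil} contains the general realisation theorem, which is applied to fields in Section \ref{sec:milnor}. Section \ref{sec:dilog} can be read independently of the rest.

\subsubsection*{\textbf{\textup{Notation.}}}
We fix $\Qbar\subset\C$, put $\zeta_n=e^{2\pi i/n}$, and use these to trivialise Tate twists. Compact spaces are Hausdorff, and cohomology means sheaf cohomology. A \emph{cdga} is a commutative differential graded $\Q$-algebra in degrees $\ge0$. For a simplicial complex $S$, we write $\Omega(S)$ for Sullivan's cdga of polynomial forms.

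\section{Preliminaries on compact spaces}\label{sec:prelim}

\subsection{Profinite and rational equivalences}
A map of compact spaces is a \emph{rational equivalence} if it induces an isomorphism on $\Hh^*(-,\Q)$. It is a \emph{profinite equivalence} if it induces an equivalence on finite coverings and an isomorphism on cohomology with all finite local coefficients. A compact space $Z$ is \emph{profinitely trivial} if $Z\to *$ is a profinite equivalence.

By proper base change and \cite[Proposition 2.11]{KS}, a map with profinitely trivial fibres is a profinite equivalence. Both kinds of equivalence are preserved by cofiltered limits. By van Kampen and Mayer--Vietoris they are also preserved by homotopy colimits over finite posets. In particular, products of profinitely trivial spaces are profinitely trivial.

If a profinite group $G$ acts on a compact space $Z$, then $\Hh^*(Z/G,\Q)=\Hh^*(Z,\Q)^G$. If the action is free and $Z$ is profinitely trivial, then $Z/G$ is aspherical with \'etale fundamental group $G$, cf.\ \cite[proof of Theorem 5.2, and Corollary 7.3]{KS}.

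\begin{Lemma}\label{lem:floyd}
Let a finite group $Q$ act with a fixed point on a profinitely trivial space $Z$. Then $Z/Q$ is profinitely trivial.
\end{Lemma}
\begin{proof}
By Floyd's theorem, the quotient of a compact $\mathbb F_\ell$-acyclic space by a finite group is $\mathbb F_\ell$-acyclic. This follows from the Smith sequences for $\ell$-groups and from the transfer in general \cite[Chapter III, \S\S5 and 7]{Bre}. A finite covering of $Z/Q$ becomes trivial over $Z$. The group $Q$ preserves each sheet because it acts trivially on the fibre over the fixed point. So the covering was trivial.
\end{proof}

\begin{Lemma}\label{lem:E}
Every finite group $Q$ acts freely on a compact space $E_Q$ with the rational cohomology of a point.
\end{Lemma}
\begin{proof}
Consider finite, free, simply connected $Q$-CW complexes $W$ of dimension $\le3$ with $\Hh_2(W,\Q)=0$, for example the $3$-skeleton of $EQ$. For each such $W$ we construct another one, $W'$, and an equivariant map $W'\to W$ which is zero on $\Hh_3$. The limit of the resulting tower is $E_Q$.

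Let $C$ be the free $\Z[Q]$-module of $3$-chains of $W$. The boundary $\partial\colon C\to\Hh_2(W^2)$ is rationally surjective. Choose an endomorphism $\psi$ of $C$ whose image is rationally a complement of $\ker\partial$. Wedge free orbits of $2$-spheres onto $W^2$ so that $\pi_2$ becomes $\Hh_2(W^2)\oplus C$, and obtain $W'$ by attaching free orbits of $3$-cells along
\[
C\oplus C\to \Hh_2(W^2)\oplus C,\qquad (c,c')\mapsto(\partial c,\ c+\psi c').
\]
This map is rationally surjective, and $c=0$ on its kernel. Collapsing the new spheres extends to an equivariant map $W'\to W$ which is $(c,c')\mapsto c$ on $3$-chains.
\end{proof}

\subsection{A criterion for Milnor models}
Let $F\supseteq\Q(\zeta_\infty)$ and $G=\Gal(\Fbar/F)$. By \cite[Proposition 7.5 and Theorem 7.6]{KS}, the ring $\Hh^*(X_{\Fbar},\Q)$ is the exterior algebra on $\Fbar^\times\otimes\Q$, and $F^\times\to\Hh^1(X_F,\Z)$ lifts the Kummer maps. We also use the norm residue isomorphism $\MK_*(F)/n\cong\Hh^*(G,\Z/n)$ of \cite{Voe}.

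\begin{Lemma}\label{lem:descent}
Let $Z$ be a profinitely trivial $G$-space with an equivariant map to $X_{\Fbar}$ which identifies $\Hh^*(Z,\Q)$ with the quotient $\MK_*(\Fbar)\otimes\Q$ of $\Hh^*(X_{\Fbar},\Q)$. Then $Z/G$ is an aspherical Milnor model for $F$ with \'etale fundamental group $G$.
\end{Lemma}
\begin{proof}
The action on $Z$ is free because the action on $X_{\Fbar}$ is. It remains to compute $H=\Hh^*(Z/G,\Z)$. We have $H\otimes\Q=(\MK_*(\Fbar)\otimes\Q)^G=\MK_*(F)\otimes\Q$. Let $L\subseteq H$ be the subring generated by $F^\times$. It surjects onto $\Hh^*(Z/G,\Z/n)=\MK_*(F)/n$. Hence $H$ is torsion-free, $H/n=\MK_*(F)/n$, and $L=\MK_*(F)_\tf$. The composite $\MK_*(F)/n\twoheadrightarrow L/n\to H/n$ is bijective, so $L/n\to H/n$ is injective. Thus the torsion group $H/L$ has no $n$-torsion for any $n$, and $H=L$.
\end{proof}

\section{Galois groups of non-real fields}\label{sec:nonreal}

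\begin{Lemma}\label{lem:aff}
The group $\mathrm{Aff}_\ell=\Z_\ell\rtimes\Z_\ell^\times$ acts on a profinitely trivial space $T_\ell$ in such a way that elements of infinite order have no fixed points.
\end{Lemma}
\begin{proof}
Let $m=1+\ell^2$. The mapping torus of the degree $m$ map of the circle is a finite classifying complex for $\Z[1/m]\rtimes\Z$. The subgroups $n\Z[1/m]\rtimes r\Z$, with $n$ prime to $m$, are cofinal among those of finite index. By Hochschild--Serre, the colimit of their higher cohomology with finite coefficients is zero. So the universal profinite covering $T$ of the mapping torus is profinitely trivial. It has a free action of $(\prod_{p\nmid m}\Z_p)\rtimes\hat\Z$, which contains $H=\Z_\ell\rtimes(1+\ell^2\Z_\ell)$.

Now $H$ is open in $\mathrm{Aff}_\ell$. Let $T_\ell$ be the coinduced space of $H$-maps $\mathrm{Aff}_\ell\to T$, a finite power of $T$. The group $H$ acts freely on it, and every element of infinite order has a nontrivial power in $H$.
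\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $F^s$ be a separable closure of $F$, let $G=\Gal(F^s/F)$, and let $p\ge0$ be the characteristic. By Artin--Schreier, $G$ is torsion-free if and only if $F$ is not formally real. This condition is necessary by \cite[Proposition 7.10]{KS}; assume that it holds.

For a prime $\ell\neq p$ and $a\in(F^s)^\times$, consider the pairs consisting of a generator of $\varprojlim\mu_{\ell^n}$ and a compatible system of $\ell$-power roots of $a$. They form an $\mathrm{Aff}_\ell$-torsor; let $T_{\ell,a}$ be the twist of $T_\ell$ by it. If $p>0$ and $a\in(F^s)^\times$, the $p$-typical Witt vectors $x$ over $F^s$ with $\mathrm{Frob}(x)-x=[a]$ form a $\Z_p$-torsor. Let $T_{p,a}$ be the corresponding twist of the solenoid $\mathbb A/\Q$, on which $\Z_p$ acts freely by translations. The space
\[
Z=\prod_\ell\prod_{a\in(F^s)^\times}T_{\ell,a}
\]
is profinitely trivial and functorial in $F^s$, and $G$ acts on it continuously. It suffices to show that the action is free, for then $Z/G$ is the required space.

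A nontrivial stabiliser contains a closed subgroup $\overline{\langle g\rangle}\cong\Z_\ell$ for some $\ell$; let $F'$ be its fixed field. If $\ell=p$, choose $a\in F'$ defining the Artin--Schreier extension of $F'$. Then $g$ has no fixed point on $T_{p,a}$. If $\ell\ne p$ and $g$ acts on $\mu_{\ell^\infty}$ with infinite order, it has none on $T_{\ell,1}$. Otherwise we replace $g$ by a power so that $\mu_{\ell^\infty}\subset F'$. By Kummer theory some $a\in F'$ is not an $\ell$-th power. Then $g$ acts on $T_{\ell,a}$ through a nonzero translation in $\mathrm{Aff}_\ell$, again without fixed points. Each case is a contradiction.
\end{proof}

\section{Rational homotopy types as quotients of nilmanifolds}\label{sec:nil}

\noindent A cdga $K$ is \emph{nil} if its homogeneous elements of positive degree are nilpotent. It is \emph{pointed} if $\Hh^0(K)=\Q$ and an augmentation $\varepsilon\colon K\to\Q$ is given. We allow $K^0\ne\Q$.

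\subsection{Solenoidal nilmanifolds}
We recall the fundamental groupoid of a pointed cdga $K$, cf.\ \cite{Sul,Hai}. For augmentations $p,q$ of $K$ put
\[
\Pi_K(p,q)=\Spec\Hh^0(\Q_p\otimes^{\mathbb L}_K\Q_q),
\]
computed with the bar construction; here the subscripts indicate the module structures on $\Q$. These schemes form a groupoid, strictly functorial in $K$, with pro-unipotent automorphism groups. A minimal model $M\to K$ has only one augmentation, so each $\Pi_K(p,q)$ has a rational point. A cocycle $z\in K^1$ defines a function $\gamma\mapsto\int_\gamma z$ on $\Pi_K(p,q)$, additive under composition, and $\int_\gamma df=q(f)-p(f)$.

The subalgebra of $M$ generated by $M^1$ is the cochain complex of the Lie algebra $\mathfrak u$ of $\Pi_K(p,p)$. This gives a natural ring homomorphism $\Hh^*(\mathfrak u)\to\Hh^*(K)$, compatible with conjugation in the groupoid. We call $K$ \emph{aspherical} if $M$ is generated by $M^1$; the homomorphism is then bijective. This is the case if $\Hh^i(K)=0$ for $i\geq2$.

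For an algebraic quotient $\mathbf H$ of $\Pi_K(p,p)$, let $\mathbf P$ be the $\mathbf H$-torsor induced by $\Pi_K(\varepsilon,p)$. Define
\[
N(K,p)=\varprojlim_{\mathbf H}\ \varprojlim_{\Lambda}\ \mathbf P(\R)/\Lambda,
\]
where $\Lambda$ runs through the finitely generated Zariski dense subgroups of $\mathbf H(\Q)$. This is a limit of compact nilmanifolds, functorial in $(K,p)$. It is profinitely trivial because finitely generated nilpotent groups are good in the sense of Serre. By Nomizu's theorem \cite{Nom}, its rational cohomology is $\Hh^*(\mathfrak u)$. Composition with a rational point of $\Pi_K(p,q)$ defines a homeomorphism $N(K,p)\to N(K,q)$, which we call \emph{transport}.

\subsection{Aspherical Galois extensions}

\begin{Proposition}\label{prop:cover}
To every nil cdga $K$ one can functorially attach a nil cdga $K^\infty\supseteq K$ and a profinite group $\Gamma_K$ acting on $K^\infty$ with open stabilisers, such that the following hold.
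\begin{enumerate}
\item $(K^\infty)^{\Gamma_K}=K$, and $K^\infty$ agrees with $K$ in degree $0$.
\item The projection $K\to K/K^{\ge2}$ has a natural $\Gamma_K$-invariant extension to $K^\infty$.
\item If $K$ is pointed, then $K^\infty$ is aspherical.
\end{enumerate}
\end{Proposition}

Functoriality means that $K\to L$ induces compatible maps $K^\infty\to L^\infty$ and $\Gamma_L\to\Gamma_K$.

\begin{proof}
\emph{Step 1: bounded algebras.} Let $A$ be a cdga vanishing in degrees $>n$, where $n\geq1$. Let $J=A^{\ge2}$, and write $sa$ for the element of $J[1]$ corresponding to $a\in J$. With a closed generator $w$ of degree $1$, form
\[
B=(A\oplus J[1])\otimes\textstyle\bigwedge(w)=A\oplus I,\qquad I=wA\oplus J[1]\oplus wJ[1],
\]
where $J[1]$ has square zero. The ideal $I$ lies in degrees $\ge1$. Let $\tau\colon I\to A$ be the map of dg $A$-modules which sends $w\cdot sa$ to $a$ and kills the first two summands.

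Let $C=B^{\otimes_An}$, with its action of $\mathfrak S_n$, and write $b^{(j)}$ for $b\in B$ placed in the $j$-th factor. The rule $b\mapsto\sum_jb^{(j)}$ defines a map of cdgas $\operatorname{Sym}_A(I)\to C^{\mathfrak S_n}$. Filtering $C$ by the number of factors from $I$, we see that this map restricts to a bijection on $\operatorname{Sym}_A^{\le n}(I)$. So it is surjective, with kernel in degrees $>n$. Therefore the multiplicative extension of $\tau$ factors through a map $C^{\mathfrak S_n}\to A$. Put
\[
A'=C\otimes_{C^{\mathfrak S_n}}A.
\]
Averaging shows that $(A')^{\mathfrak S_n}=A$. Moreover $A'$ is generated over $A$ by nilpotent elements of positive degree, and
\begin{equation}\label{eq:divide}
a=\sum_{j=1}^nw^{(j)}(sa)^{(j)}\quad\text{in }A',\text{ for all }a\in A^{\ge2}.
\end{equation}
Since $\tau(I)\subseteq A^{\geq2}$, killing all copies of $I$ defines an invariant map $A'\to A/A^{\ge2}$.

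\emph{Step 2: all choices at once.} Fix a representative $A$, and an integer $n(A)$ as above, for each isomorphism class of bounded finitely generated cdgas. Let $K^{(1)}$ be the ordinary tensor product over $K$ of the algebras $K\otimes_AA'$, taken over all pairs $(A,A\to K)$. The product $\Gamma^{(1)}_K$ of the corresponding groups $\mathfrak S_{n(A)}$ acts on it, with invariants $K$. This construction is functorial, preserves nil algebras, and satisfies (i) and (ii).

Iterate it, putting $K^{(m+1)}=(K^{(m)})^{(1)}$ and $\Gamma_K^{(m+1)}=\Gamma^{(1)}_{K^{(m)}}\rtimes\Gamma_K^{(m)}$. This group is profinite, since $\Gamma_K^{(m)}$ acts with open stabilisers on the set of pairs $(A,A\to K^{(m)})$. Then $K^\infty=\varinjlim K^{(m)}$ and $\Gamma_K=\varprojlim\Gamma_K^{(m)}$ satisfy (i) and (ii).

\emph{Step 3: asphericity.} For a dg module $P$ over an augmented cdga $R$, write $T_R(P)=\Hh^*(P\otimes^{\mathbb L}_R\Q)$. Let $\mathfrak m$ be the augmentation ideal of $K^\infty$. We claim that
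\[
T_{K^\infty}((K^\infty)^{\ge2})\to T_{K^\infty}(\mathfrak m)
\]
is zero. Any class in the source comes from $T_A(A^{\ge2})$ for a finitely generated sub-cdga $A$ of some $K^{(m)}$. This $A$ is bounded because $K^{(m)}$ is nil. By \eqref{eq:divide}, the inclusion $A^{\ge2}\to\mathfrak m$ is a sum of terms $w_j\varphi_j$, with $A$-linear chain maps $\varphi_j\colon A^{\ge2}[1]\to\mathfrak m$ and cocycles $w_j\in\mathfrak m^1$. By commutativity, $w_j$ acts on $T_{K^\infty}(\mathfrak m)$ through its action on $\Q$, which is zero. This proves the claim.

Let $M\to K^\infty$ be a minimal model. As $T_M(M^{>0})=T_{K^\infty}(\mathfrak m)$, the map $T_M(M^{\ge2})\to T_M(M^{>0})$ is zero. Hence $T_M(M^{>0})\to T_M(M^{>0}/M^{\ge2})$ is injective. In terms of the reduced bar construction $\mathbf B$ of $M$, this says that splitting off the first letter gives an injection
\[
\Hh^i(\mathbf B)\to M^1\otimes\Hh^i(\mathbf B)\qquad(i>0).
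\]
This map lowers word length, and the empty word has degree $0$. By induction on the length of a representing cocycle, $\Hh^i(\mathbf B)=0$ for $i>0$. Since $M$ is minimal, the indecomposables of $\Hh^*(\mathbf B)$ are the generators of $M$, shifted down by one. So all generators have degree $1$.
\end{proof}

Let $K$ be pointed and nil. By (i), its augmentations extend uniquely to $K^\infty$. We put
\[
Y(K,p)=N(K^\infty,p)/\Gamma_K.
\]
There is a natural map $Y(K,p)\to N(K,p)$.

\begin{Corollary}\label{cor:Y}
The space $Y(K,p)$ is profinitely trivial, and there is a natural isomorphism of rings $\Hh^*(Y(K,p),\Q)\cong\Hh^*(K)$.
\end{Corollary}
\begin{proof}
The rational cohomology is $\Hh^*(K^\infty)^{\Gamma_K}=\Hh^*(K)$. In the definition of $N(K^\infty,p)$ we may restrict to $\Gamma_K$-stable quotients $\mathbf H$. By (ii), a rational point of $\Pi_{K/K^{\ge2}}(\varepsilon,p)$ gives a fixed rational point of each $\mathbf P$. So $\Gamma_K$ acts on $\varprojlim_\Lambda\mathbf P(\R)/\Lambda$ through a finite quotient and with a fixed point. Apply Lemma \ref{lem:floyd} and pass to the limit over $\mathbf H$.
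\end{proof}

\subsection{An arithmetic square}
A \emph{gluing datum} consists of a finite connected simplicial complex $S$, a pointed nil cdga $K$, and a map $\alpha\colon K\to\Omega(S)$. A morphism $(S',K')\to(S,K)$ is a simplicial map $S'\to S$ together with a compatible pointed map $K\to K'$. Each vertex of $S$ defines an augmentation of $K$.

Let $\mathcal V(S,K)$ be the group of pairs $(z,h)$, where $z\in K^1$ is a cocycle and $h$ is a $\Q/\Z$-valued function on the vertices with $h(q)-h(p)\equiv\int_{[p,q]}\alpha(z)$ for all edges, modulo the pairs $(df,\ p\mapsto p(f)-\varepsilon(f))$. The sequence
\begin{equation}\label{eq:V}
0\to\Q/\Z\to\mathcal V(S,K)\to\Hh^1(K)
\end{equation}
is exact, and the image on the right consists of the classes with integral periods on $S$.

\begin{Theorem}\label{thm:glue}
There is a functor $(S,K)\mapsto X(S,K)$ from gluing data to compact spaces, together with the following natural structures:
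\begin{enumerate}
\item a ring isomorphism $\Hh^*(X(S,K),\Q)\cong\Hh^*(K)$;
\item profinite equivalences $X(S,K)\leftarrow X'(S,K)\to|\Sd S|$, where $\Sd$ is barycentric subdivision;
\item a homomorphism $v\mapsto\chi_v$ from $\mathcal V(S,K)$ to the continuous maps $X(S,K)\to\R/\Z$, which sends $c\in\Q/\Z$ to the constant map $c$, and $(z,h)$ to a map with rational cohomology class $-[z]$.
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Construction.} For a simplex $\sigma$ of $S$, let $K_\sigma\subseteq(K/K^{\ge2})\times\Omega(\sigma)$ be the subalgebra which is the image of $K^0$ in degree $0$ and is everything in positive degrees. It is pointed and nil. Its cohomology vanishes in degrees $\ge2$, so it is aspherical. Put $K_S=K$. Below, $L$ denotes a simplex of $S$ or the whole of $S$, the latter being treated as a separate index. The algebras $K_L$ come with compatible maps to $\Omega(L)$.

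Let $e=[p,q]$ be an edge of $L$. The map $K_L\to\Omega(e)$ kills $K_L^{\ge2}$, so Proposition \ref{prop:cover}(ii) extends it naturally and invariantly to $K_L^\infty$. The unique point of $\Pi_{\Omega(e)}(p,q)$ thus gives an invariant point of $\Pi_{K_L^\infty}(p,q)$, and hence a transport $Y(K_L,p)\to Y(K_L,q)$. So the fundamental group of the $1$-skeleton $L^1$ acts on $Y(K_L,p)$. Its image in each $\mathbf H(\Q)$ is finitely generated. It therefore normalises a cofinal set of lattices $\Lambda$, and acts on the corresponding $\mathbf P(\R)/\Lambda$ through finite quotients. Hence the action extends continuously to $\Phi_L=\piet(L^1,p)$. It is trivial on rational cohomology.

Let $E=\prod_{(n,\lambda)}E_{\mathfrak S_n}$, with factors as in Lemma \ref{lem:E}. Here $n\ge1$, and $\lambda$ runs through the labellings of the oriented edges of $S$ by elements of $\mathfrak S_n$, opposite edges having inverse labels. An edge acts on each factor through its label. Then $E$ is rationally acyclic and functorial in $S$, and $\Phi_S$ acts freely on it. So does each $\Phi_\sigma$, being a free factor of $\Phi_S$. Put
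\[
D(L)=(Y(K_L,p)\times E)/\Phi_L,\qquad N(\sigma)=N(K_\sigma,p).
\]
Transport along edges makes both spaces independent of the vertex $p$. For $N(\sigma)$ this holds because $\Pi_{\Omega(\sigma)}$ is the trivial groupoid. For the same reason there is a natural map $D(\sigma)\to N(\sigma)$. We define $X(S,K)$ as the double mapping cylinder of
\begin{equation}\label{eq:square}
D(S)\longleftarrow\hocolim_\sigma D(\sigma)\longrightarrow\hocolim_\sigma N(\sigma)=:X'(S,K),
\end{equation}
the homotopy colimits being over the finite poset of simplices. It is compact and functorial.

\emph{Proof of (i).} By Corollary \ref{cor:Y} we have $\Hh^*(D(L),\Q)=\Hh^*(K_L)$. Since $K_\sigma$ is aspherical, $D(\sigma)\to N(\sigma)$ is a rational equivalence. Hence so are the right arrow in \eqref{eq:square} and the inclusion $D(S)\to X(S,K)$.

\emph{Proof of (ii).} The $N(\sigma)$ are profinitely trivial, so $X'(S,K)\to\hocolim_\sigma *=|\Sd S|$ is a profinite equivalence. It remains to see that the left arrow in \eqref{eq:square} is one. The fibres of $D(L)\to E/\Phi_L$ are copies of $Y(K_L,p)$. By Corollary \ref{cor:Y} we may therefore replace that arrow by
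\[
\hocolim_\sigma E/\Phi_\sigma\to E/\Phi_S.
\]
Let $\Sigma$ be the universal profinite covering of the $1$-skeleton of $S$, and let $\Sigma_\sigma$ be its part over $\sigma^1$. The fibres of the last map are copies of $\hocolim_\sigma\pi_0(\Sigma_\sigma)$. Consider
\[
\Sigma\longleftarrow\hocolim_\sigma\Sigma_\sigma\longrightarrow\hocolim_\sigma\pi_0(\Sigma_\sigma).
\]
The fibres on the left are nerves of posets with a least element. Those on the right are universal profinite coverings of the graphs $\sigma^1$, because $\Phi_\sigma\to\Phi_S$ is injective. The universal profinite covering of a finite connected graph is profinitely trivial. So all three spaces are profinitely trivial, as required.

\emph{Proof of (iii).} The formula $\chi_{(z,h)}(\gamma)=h(p)-\int_\gamma z$ defines a map $\mathbf P(\R)/\Lambda\to\R/\Z$ for large $\mathbf H$ and small $\Lambda$, hence a map on each $N(K_L,p)$. It vanishes for the pairs by which we divided, and it is invariant under transport along edges. So it defines compatible maps on all $D(L)$ and $N(\sigma)$, and thus on $X(S,K)$. On $\Lambda$ it induces $\lambda\mapsto-\int_\lambda z$, which identifies its class.
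\end{proof}

\section{Milnor K-theory as cohomology}\label{sec:milnor}

\noindent In this section $U$ denotes a smooth connected affine variety over $\Qbar$.

\subsection{Finite models of varieties}
Let $Z$ be an open semialgebraic subset of a compact semialgebraic set. A finite topology on $Z$ consisting of open semialgebraic sets has a finite $T_0$-quotient $P$. We regard $P$ as a poset, with nerve $S_P$. These quotients form a cofiltered system, functorial in $Z$. By the triangulation theorem, the face posets of triangulations are cofinal. For these the maps $Z\to P\leftarrow|S_P|$ are weak equivalences \cite{McC}. So
\[
\Omega(Z)=\varinjlim_P\Omega(S_P)
\]
is a nil cdga with cohomology $\Hh^*(Z,\Q)$.

We also need this construction with coefficients. For a simplex $\sigma$ of $S_P$, let $Z_\sigma\subseteq Z$ be the preimage of the intersection of the minimal open neighbourhoods of its vertices. For a presheaf of complexes $\mathcal F$ in degrees $\geq0$, consider the compatible families of elements of $\Omega(\sigma)\otimes\mathcal F(Z_\sigma)$. Let $\TW(Z,\mathcal F)$ be the colimit over $P$ of these Thom--Whitney complexes, cf.\ \cite{Nav}. This functor is exact and sends presheaves of nil cdgas to nil cdgas. It computes the hypercohomology of the sheafification of $\mathcal F$ on the real spectrum $\varprojlim P$. If $Z$ is compact, then $Z$ is the space of closed points of this normal spectral space, so this is also the hypercohomology on $Z$, cf.\ \cite{CC}.

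\subsection{A nil model for symbols}
Let $A(U)$ be the exterior algebra on $\mathcal O(U)^\times\otimes\Q$, modulo the elements $f\wedge(1-f)$ with $f$ and $1-f$ units. Sending $f$ to the class of $f/|f|$ defines a ring map $A(U)\to\Hh^*(U(\C),\Q)$. We lift it to cochains. The splitting and truncation used here follow \cite{CH}; the additional point is to obtain algebras that are strictly functorial and nil.

\begin{Proposition}\label{prop:hodge}
There is a pointed nil cdga $K(U)$ with maps
\[
A(U)\longleftarrow K(U)\overset{\alpha}{\longrightarrow}\Omega(U(\C)),
\]
functorial for all morphisms of varieties, such that the first map is a quasi-isomorphism and $\alpha$ induces the above ring map.
\end{Proposition}

\begin{proof}
Let $U\subseteq\bar U$ be a smooth projective compactification whose boundary $D$ has normal crossings. On the open semialgebraic sets $V\subseteq\bar U(\C)$ we have presheaves of nil cdgas
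\[
\Omega(V\cap U(\C))\longrightarrow\TW(V\cap U(\C),\mathcal A^*)\longleftarrow\Gamma(V,\Omega^*_{\bar U}(\log D)),
\]
where $\mathcal A^*$ denotes smooth complex forms and the last term consists of holomorphic logarithmic forms. They represent $\mathrm Rj_*\Q$, $\mathrm Rj_*\C$ and $\mathrm Rj_*\C$, for $j$ the inclusion of $U(\C)$. Give each its canonical filtration, denoted $W$. Take also a second copy of the logarithmic complex, with its weight filtration $W$ and Hodge filtration $\Fil$. Applying $\TW(\bar U(\C),-)$, we get filtered nil cdgas
\[
R_0\to R_1\leftarrow R_2\to R_3
\]
and a quasi-isomorphism $\Omega(U(\C))\to R_0$. By \cite[3.1.8, 3.2.5 and \S8.1]{Del}, the three arrows are filtered quasi-isomorphisms, the first after tensoring with $\C$, and this diagram computes the mixed Hodge structure on $H^i=\Hh^i(U(\C),\Q)$. Replace $W$ by its d\'ecalage. Then passing to cohomology commutes with $W_w$ and with $\Fil^pW_w$, cf.\ \cite[\S3]{Bei}.

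Let $\mathcal G$ be the Tannakian group of rational mixed Hodge structures. Fix, independently of $U$, a rational cocharacter of $\mathcal G$ which splits the weight filtration \cite[\S4]{CH}. Thus each mixed Hodge structure has a natural multiplicative grading $H=\bigoplus H_w$ of its underlying vector space. Left translation makes $\mathcal M=\mathcal O(\mathcal G)$ an algebra in ind-mixed Hodge structures, and right translation by the cocharacter grades it in that category. For every $H$ the object $H\otimes\mathcal M$ is injective. Moreover, evaluation at $1\in\mathcal G$ gives a graded isomorphism $\Hom(\Q(0),H\otimes\mathcal M)\cong H$. The formula for $\Hom$ and $\Ext^1$ in \cite[\S1]{Bei} therefore gives an exact sequence
\begin{equation}\label{eq:ext}
0\to H\to W_0(H\otimes\mathcal M)\oplus\Fil^0W_0(H\otimes\mathcal M)_\C\to W_0(H\otimes\mathcal M)_\C\to0.
\end{equation}

Write $\tilde R_i=W_0(R_i\otimes\mathcal M)$, and let $C$ be the homotopy limit of
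\[
\tilde R_0\to\tilde R_1\leftarrow\tilde R_2\to\tilde R_3\leftarrow\Fil^0\tilde R_3,
\]
formed with the path algebras $\tilde R_i\otimes\Omega(\Delta^1)$. It is a nil cdga, with a grading $C=\bigoplus C_w$ inherited from $\mathcal M$. By \eqref{eq:ext}, the map $C\to\tilde R_0\to R_0$ given by evaluation at $1$ identifies $\Hh^i(C_w)$ with $H^i_w$.

The weights of $H^i$ are at most $2i$, so $\Hh^i(C_{2n})=0$ for $i<n$. Hence
\[
\bigoplus_{n\ge0}\tau_{\le n}C_{2n}\to\bigoplus_{n\ge0}H^n_{2n}[-n]
\]
is a surjective quasi-isomorphism of cdgas. The class of a unit comes from a morphism $\Q(-1)\to H^1$, so it lies in $H^1_2$, and $A(U)$ maps to the right hand side. Let $K'$ be the fibre product. It maps to $R_0$, and quasi-isomorphically to $A(U)$. Form the homotopy fibre product of $K'\to R_0\leftarrow\Omega(U(\C))$, and let $K(U)$ be its filtered colimit over all $\bar U$, augmented through $A(U)$. Every step preserves nil algebras. Functoriality holds because, given $U'\to U$ and $\bar U$, the morphism extends to a cofinal set of compactifications of $U'$.
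\end{proof}

\subsection{The spaces $\XM_F$}
For each finite quotient $P$ of $U(\C)$ as above, put
\[
K(U,P)=K(U)\times_{\Omega(U(\C))}\Omega(S_P).
\]
Then $(S_P,K(U,P))$ is a gluing datum, and $\varinjlim_PK(U,P)=K(U)$. Let $\mathcal V(U)=\varinjlim_P\mathcal V(S_P,K(U,P))$. By \eqref{eq:V} it maps to $\mathcal O(U)^\times\otimes\Q$ with kernel $\Q/\Z$.

\begin{Lemma}\label{lem:units}
The map $\mathcal O(U)^\times\to\mathcal O(U)^\times\otimes\Q$ lifts to a natural homomorphism $v\colon\mathcal O(U)^\times\to\mathcal V(U)$ with $v(e^{2\pi i\theta})=\theta$ for $\theta\in\Q/\Z$.
\end{Lemma}
\begin{proof}
The coordinate $t$ of $\mathbb G_m$ has integral periods. Let $v(t)$ be its unique lift whose restriction to the point $1$ is zero. For a unit $f\colon U\to\mathbb G_m$ put $v(f)=f^*v(t)$. On $\mathbb G_m^2$ the element $v(t_1t_2)-v(t_1)-v(t_2)$ lies in $\Q/\Z$ and vanishes at $(1,1)$. So $v$ is a homomorphism.

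Let $\zeta=e^{2\pi i\theta}$ have order $n$, with $0\le\theta<1$. By averaging, represent $v(t)$ by a pair $(z,h)$ on a $\mu_n$-stable quotient $P$, with $z$ invariant under $\mu_n$. Then $v(\zeta)=v(\zeta t)-v(t)$ is the integral of $\alpha(z)$ along an edge path representing the arc from $1$ to $\zeta$. The $n$ translates of this path have equal integrals, and together they form a loop of winding number $n\theta$. So the integral is $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} for $F\supseteq\Qbar$]
The field $\Fbar$ is the filtered union of its smooth $\Qbar$-subalgebras $\mathcal O(U)$. Put
\[
\XM_{\Fbar}=\varprojlim_{(U,P)}X(S_P,K(U,P)).
\]
This compact space is functorial in $\Fbar$. The action of $G=\Gal(\Fbar/F)$ is continuous, because the $G$-stable pairs $(U,P)$ are cofinal and $G$ acts on each through a finite quotient.

By Theorem \ref{thm:glue}(ii), the finite coverings of $\XM_{\Fbar}$ and its cohomology with finite coefficients are the colimits of those of the spaces $U(\C)$. By Riemann's existence theorem and Artin's comparison theorem, they are those of $\Spec\Fbar$. So $\XM_{\Fbar}$ is profinitely trivial.

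By Theorem \ref{thm:glue}(i), its rational cohomology is $\varinjlim A(U)=\MK_*(\Fbar)\otimes\Q$. By Theorem \ref{thm:glue}(iii) and Lemma \ref{lem:units}, the rule
\[
x\mapsto\big(f\mapsto\exp(2\pi i\chi_{v(f)}(x))\big)
\]
defines a natural map $\XM_{\Fbar}\to X_{\Fbar}$. On $\Hh^1(-,\Q)=\Fbar^\times\otimes\Q$ it induces the identity up to a global sign. Lemma \ref{lem:descent} now applies to $\XM_F=\XM_{\Fbar}/G$. This quotient does not depend on the choice of $\Fbar$ and is functorial in $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} for algebraic extensions of $\Q(\zeta_\infty)$]
It suffices to find a space as in Lemma \ref{lem:descent} for $G=\Gal(\Qbar/\Q(\zeta_\infty))$, and then to divide by closed subgroups. Let $V=\Qbar^\times\otimes\Q$. The group $\mathrm K_2$ of a number field is torsion \cite{Gar}, so $K=\MK_*(\Qbar)\otimes\Q$ equals $\Q\oplus V[-1]$ and is aspherical. Take $Z=N(K,\varepsilon)$ and $\Pi=\Pi_K(\varepsilon,\varepsilon)$. By strong approximation $Z=\varprojlim\mathbf H(\mathbb A)/\mathbf H(\Q)$. So $\Pi(\Af)\rtimes G$ acts on $Z$, compatibly with the abelianisation map $Z\to\Hom(V,\mathbb A/\Q)=\Hom(V,\mathbb S^1)$.

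A retraction $\Qbar^\times\to\mu_\infty$ identifies $X_{\Qbar}$ with $\Hom(V,\mathbb S^1)$, the action of $G$ being twisted by a continuous cocycle with values in $\Hom(V,\mu_\infty)=\Pi^{\mathrm{ab}}(\Af)$. We lift this cocycle along the lower central series of $\Pi$. The obstructions lie in products of groups $\Hh^2_{\mathrm{cont}}(G,W\otimes\Af)$, for finite-dimensional rational representations $W$ with finite image. They vanish since $G$ has cohomological dimension $\le1$ \cite[II.3.3]{Ser}. Twisting the action on $Z$ by the lifted cocycle gives the required space.
\end{proof}

\section{The dilogarithm obstruction}\label{sec:dilog}

\noindent Let $k=\Q(\zeta_\infty)$ and $\ell=5$. For a field $F\supseteq k$ write $G_F$ for its absolute Galois group and $\Hh^i(F)=\varprojlim_n\Hh^i(G_F,\Z/\ell^n)$. Thus $\Hh^1(F)=\Hom(G_F,\Z_\ell)$ is the $\ell$-adic completion of $F^\times$, and it is torsion-free. Call a class \emph{algebraic} if a nonzero multiple of it is a finite $\Z_\ell$-linear combination of symbols. We will show that a Milnor model forces certain Massey products to be algebraic, and that this is impossible.

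For continuous $1$-cochains we use the conventions $d\lambda(g,h)=\lambda(g)+\lambda(h)-\lambda(gh)$ and $(x\cup y)(g,h)=x(g)y(h)$.

\subsection{Massey products on a Milnor model}
Suppose that $X$ is a Milnor model for $F$. It is connected; choose a base point. The groups $\Hh^i(X,\Z)$ are torsion-free, so $\Hh^i(X,\Z/n)=\MK_i(F)_\tf/n$. By \cite[Remark 1.9]{KS}, pullback along $X\to X_F$ is then an isomorphism
\begin{equation}\label{eq:modn}
\Hh^i(G_F,\Z/n)\cong\Hh^i(X,\Z/n).
\end{equation}
Using this for $i=1,2$ and induction along central extensions, we see that pointed torsors on $X$ under a finite $\ell$-group correspond bijectively to continuous homomorphisms from $G_F$ to that group. Let $\mathrm U_r$ be the group of upper unitriangular $r\times r$ matrices. A pointed $\mathrm U_3(\Z)$-torsor on $X$ therefore gives a continuous homomorphism
\[
\begin{pmatrix}1&x&-\lambda\\0&1&y\\0&0&1\end{pmatrix}\colon G_F\to\mathrm U_3(\Z_\ell),\qquad d\lambda=x\cup y.
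\]
We call a cochain $\lambda$ arising in this way \emph{admissible} for $(x,y)$.

\begin{Lemma}\label{lem:massey}
Let $x,y,z$ be Kummer characters of elements of $F^\times$.
\begin{enumerate}
\item If the symbol of the first two elements is zero in $\MK_2(F)_\tf$, there is an admissible cochain for $(x,y)$.
\item The cochain $-\binom x2$ is admissible for $(x,x)$. If $\lambda$ is admissible for $(x,y)$, then $-\lambda-xy$ is admissible for $(y,x)$.
\item If $\lambda$ and $\lambda'$ are admissible for $(x,y)$ and $(y,z)$, then the class of $\lambda\cup z+x\cup\lambda'$ in $\Hh^2(F)$ is algebraic.
\end{enumerate}
\end{Lemma}
\begin{proof}
The obstruction to lifting a $\Z^2$-torsor to $\mathrm U_3(\Z)$ is the cup product in $\Hh^2(X,\Z)$, which gives (i). For (ii), use the homomorphism $\Z\to\mathrm U_3(\Z)$ and the automorphism of $\mathrm U_3(\Z)$ given by the stated formulas.

In (iii) the two torsors combine to a torsor under $\mathrm U_4(\Z)$ modulo its centre, cf.\ \cite{Dwy}. The obstruction to lifting it to $\mathrm U_4(\Z)$ lies in $\Hh^2(X,\Z)$, so it is a finite sum of symbols. Under \eqref{eq:modn}, its reduction modulo each $\ell^n$ is, up to sign, the class in question.
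\end{proof}

\subsection{The $\ell$-adic dilogarithm}
Let $a,b\in\Hh^1(k(t))$ be the Kummer characters of $t$ and $1-t$. Choose compatible roots $t_n=t^{1/\ell^n}$, and put $y_{n,j}=1-\zeta_{\ell^n}^jt_n$ for $j\in\Z/\ell^n$. Then $g(y_{n,j})=y_{n,j+a(g)}$, and $y_{n,j}$ is the product of the $y_{n+1,j'}$ with $j'\equiv j$. Choose systems of $\ell$-power roots of the $y_{n,j}$ which respect these product relations. Define $\kappa_g(j+\ell^n\Z_\ell)\in\Z_\ell$ by
\[
g\big(y_{n,j}^{1/\ell^m}\big)=\zeta_{\ell^m}^{\kappa_g(j+\ell^n\Z_\ell)}\,y_{n,j+a(g)}^{1/\ell^m}\qquad\text{for all }m.
\]
Then $\kappa_g$ is a measure on $\Z_\ell$ of total mass $b(g)$, and $\kappa_{gh}(B)=\kappa_h(B)+\kappa_g(B+a(h))$. For $L(g)=\int u\,d\kappa_g(u)$ and $L_2(g)=\int\frac{u^2+u}2\,d\kappa_g(u)$, this gives
\begin{equation}\label{eq:L}
dL=b\cup a,\qquad dL_2=L\cup a-b\cup\tbinom a2.
\end{equation}
All these cochains factor through the fundamental group of $\mathbb P^1_k\smallsetminus\{0,1,\infty\}$.

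Let $\zeta=\zeta_3$, and let $\eta_n$ be the cube root of unity with $\eta_n^{\ell^n}=\zeta$. Choose a decomposition group $\mathcal D\subset G_{k(t)}$ at $t=\zeta$ for which $t_n$ specialises to $\eta_n$. On $\mathcal D$ we have $a=0$. Hence $L|_{\mathcal D}$ is a homomorphism. It is unramified, and it is given by the element
\[
\xi=(\xi_n)\in\varprojlim k^\times/\ell^n=\Hh^1(k),\qquad \xi_n=\prod_{j\in\Z/\ell^n}(1-\zeta_{\ell^n}^j\eta_n)^j.
\]

\begin{Lemma}\label{lem:xi}
The class $\xi$ is not algebraic.
\end{Lemma}
\begin{proof}
The group $\Gal(k/\Q(\zeta))$ acts on $\xi\in\varprojlim k^\times/\ell^n$ by the inverse of the cyclotomic character. An algebraic element of this torsion-free module is fixed by an open subgroup. So if $\xi$ is algebraic, it is zero, and $\xi_1$ is a fifth power in $k$.

In that case $\Q(\zeta_{15},\xi_1^{1/5})$ is abelian over $\Q$. By Kummer theory, $\Gal(\Q(\zeta_{15})/\Q(\zeta))$ acts on the class of $\xi_1$ in $\Q(\zeta_{15})^\times/5$ by the cyclotomic character. It also acts by the inverse character, and the two differ. Hence $\xi_1$ is a fifth power in $\Q(\zeta_{15})$. But at the prime above $31$ where $\zeta_5\equiv2$ and $\eta_1\equiv5$,
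\[
\xi_1\equiv(-9)\cdot12^2\cdot(-8)^3\cdot14^4\equiv10,\qquad 10^6\equiv2\not\equiv1\pmod{31}.
\]
So $\xi_1$ is not a fifth power modulo this prime.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
Let $F$ be finite of degree $e$ over $k(t,s_2,\dots,s_r)$, and suppose that it has a Milnor model. Corestriction followed by specialisation at $s_r=0,\dots,s_2=0$ gives an $\Hh^*(k(t))$-linear map
\[
\rho\colon\Hh^*(F)\to\Hh^*(k(t)),\qquad\rho(1)=e.
\]
For a closed point $p$ of $\mathbb P^1_k$, let $\partial_p\colon\Hh^2(k(t))\to\Hh^1(k(p))$ be the residue. These maps are compatible with their counterparts in Milnor K-theory \cite[Chapter 7]{GS}, so they preserve algebraic classes. An algebraic class has only finitely many nonzero residues.

Choose an admissible cochain $\lambda$ for $(b,a)$. By \eqref{eq:L} we have $\lambda=L+f$ on $G_F$, with $f\in\Hh^1(F)$.

\begin{Lemma}\label{lem:rigid}
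The class $\varphi=\rho(f)$ is algebraic.
\end{Lemma}
\begin{proof}
Apply Lemma \ref{lem:massey}(iii) to $(b,a,a)$. By \eqref{eq:L} the resulting class is $f\cup a$, so $\varphi\cup a$ is algebraic. Applying it to $(b,b,a)$, we find that
\[
e\big[-\tbinom b2\cup a+b\cup L\big]+b\cup\varphi
\]
is algebraic. The class in brackets is unramified outside $\{0,1,\infty\}$. Hence almost all residues of both $\varphi\cup a$ and $b\cup\varphi$ vanish.

For $p\notin\{0,1,\infty\}$, these residues are, up to sign, $\operatorname{ord}_p(\varphi)\in\Z_\ell$ times the Kummer classes of $t(p)$ and $1-t(p)$. The group $k(p)^\times/\mu_\infty$ is free \cite[Proposition 6.7]{KS}, so only roots of unity have trivial Kummer class. But $t(p)$ and $1-t(p)$ are both roots of unity only for $t(p)=\zeta_6^{\pm1}$. Therefore $\operatorname{ord}_p(\varphi)=0$ for almost all $p$.

It follows that $\varphi$ is the sum of an algebraic class and a class $\varphi_0\in\Hh^1(k)$. Then $\varphi_0\cup a$ is algebraic, and so is its residue $\pm\varphi_0$ at $t=0$.
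\end{proof}

Now repeat the construction with $t/\zeta$ in place of $t$. Its Kummer character is again $a$. Let $c$ be that of $1-t/\zeta$. We obtain a cochain $L'$ on $G_{k(t)}$ with $dL'=c\cup a$, and an admissible cochain $\lambda'=L'+f'$ for $(c,a)$ such that $\rho(f')$ is algebraic.

By Lemma \ref{lem:massey}(ii) and (iii), applied to $(b,a,c)$, the class of $\lambda\cup c-b\cup(\lambda'+ca)$ is algebraic. Apply $\rho$ and discard the algebraic terms $\rho(f)\cup c$ and $b\cup\rho(f')$. We conclude that
\[
\omega=[L\cup c-b\cup(L'+ca)]\in\Hh^2(k(t))
\]
is algebraic. On $\mathcal D$ we have $a=0$, so $L$ and $L'$ are homomorphisms there and $\omega|_{\mathcal D}=L\cup c-b\cup L'$. The characters $L$ and $b$ of $\mathcal D$ are unramified, and $c$ is the Kummer character of a uniformiser. Hence
\[
\partial_\zeta(\omega)=\pm\big(\xi-\nu\,[1-\zeta]\big)
\]
for some $\nu\in\Z_\ell$, where $[1-\zeta]$ is the Kummer class. So $\xi$ is algebraic, contradicting Lemma \ref{lem:xi}.\qed

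\end{document}
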